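\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\def\eb{{\bf e}}
\def\tb{{\bf t}}
\def\Bc{{\mathcal B}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\cl{\operatorname{cl}}
\def\rk{\operatorname{rk}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title[Common bases and Minkowski sums]{Common bases of matroid partitions and toric ideals of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the common basis conjecture of Laso\'n on partitions of a matroid into $k$ bases.
The conjecture is known to fail for $k=2$, and we prove it for every matroid and every $k\ge 3$.
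More generally, if each of $s$ one-element extensions of a set splits into $k\ge s$ bases, then $k-s$ of these bases can be chosen in advance.
As applications, we show that quadratic generation of toric ideals of generalized permutohedra is preserved by Minkowski sums, and that it holds for every dilation by a factor of at least two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminologies}

Let $M$ be a matroid on a finite set $E$, with rank function $\rk$ and closure operator $\cl$.
We abbreviate $X\cup\{u\}$ and $X\setminus\{u\}$ to $X+u$ and $X-u$.
A {\em $k$-partition} of $Z\subset E$ is a tuple $(B_1,\dots,B_k)$ of pairwise disjoint bases of $M$ whose union is $Z$.
We write $[k]=\{1,\dots,k\}$.

Let $P\subset\RR^n$ be a lattice polytope and $K$ a field.
The {\em toric ideal} $I_P$ is the kernel of the map
$$K[x_a : a\in P\cap\ZZ^n]\longrightarrow K[t_0,t_1^{\pm},\dots,t_n^{\pm}],\qquad x_a\longmapsto t_0\tb^a.$$
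A {\em decomposition} of a point $z\in kP$ is a multiset of $k$ lattice points of $P$ with sum $z$.
The polytope $P$ is {\em IDP} if every lattice point of every $kP$ has a decomposition.
A {\em move of degree $d$} replaces $d$ terms of a decomposition by $d$ lattice points of $P$ with the same sum.
The ideal $I_P$ is generated in degree at most $d$ if and only if any two decompositions of the same point are connected by moves of degree at most $d$; see \cite[Chapter 5]{Sturmfels}.

\subsection{Two conjectures on bases of matroids}

The {\em base polytope} $P(M)$ is the convex hull of the indicator vectors of the bases of $M$.
The following conjecture is due to White \cite{White}, and was extended to discrete polymatroids by Herzog and Hibi \cite{HerzogHibi}.

\begin{Conjecture}[White]\label{White}
The toric ideal of $P(M)$ is generated by quadratic binomials.
\end{Conjecture}

It is known for graphic matroids \cite{Blasiak}, strongly base orderable matroids \cite{LasonMichalek} and paving matroids \cite{YuYuen}, and for regular matroids, split matroids and matroids of rank at most five \cite{Ercan}.
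Two stronger forms were recently disproved: symmetric exchanges need not generate the ideal \cite{Larson}, and a quadratic Gr\"obner basis need not exist \cite{BCLLM,DFMR}.
As a step toward White's conjecture, Laso\'n \cite{Lason} proposed the following statement.

\begin{Conjecture}[Laso\'n]\label{Lason}
Let $k\ge2$, and let $M$ be a matroid of rank $r$ on a set $E$ with $kr+1$ elements.
Suppose that $x,y\in E$ and that both $E-x$ and $E-y$ have $k$-partitions.
Then they have $k$-partitions that share a basis.
\end{Conjecture}

Laso\'n verified this when $k$ is large in terms of $r$.
The best results so far are due to Ercan.
He proved the conjecture when $3k\ge 2r$, and when $k\ge5$ and $3k\ge 2r-2$ \cite[Theorem 12.1]{Ercan}.
He also showed that it fails for $k=2$ in every rank at least four \cite[Theorem 14.1]{Ercan}, and obtained a version with several added elements under additional hypotheses on the matroid \cite[Theorem 11.9]{Ercan}.
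Thus, for every fixed $k\ge3$, the conjecture remained open in all large ranks.

\subsection{Minkowski sums}

An {\em integral generalized permutohedron} is a polytope
$$P_f=\{x\in\RR^n : x([n])=f([n]),\ x(A)\le f(A)\text{ for all }A\subset[n]\},$$
where $f$ is an integer-valued submodular function with $f(\emptyset)=0$ and $x(A)=\sum_{i\in A}x_i$; see \cite{Fujishige,Postnikov}.
Up to translation, these are the base polytopes of discrete polymatroids.

Minkowski sums of unit simplices have quadratically generated toric ideals \cite{Conca,HO}.
The proof of Higashitani and Ohsugi \cite{HO} starts from the relations of the Cayley sum, which are cycles of a bipartite graph.
Such a cycle changes only one point in each summand.
Therefore the quadratic relations of the Segre product can collect all of its changes in a single variable, however long the cycle is.

We carry this idea over to arbitrary summands.
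The relevant relations again come from cycles of a bipartite graph, but the change inside a summand may now be spread over many points.
Conjecture~\ref{Lason} is the assertion that this change can be concentrated.
Our proof of it also collects changes along a path, with exchanges across a flat in place of the Segre relations.

\subsection{Results}

Our main result is the following.

\begin{Theorem}\label{main}
Let $M$ be a matroid on $E$, let $X\subset E$, and let $u_1,\dots,u_s$ be distinct elements of $E\setminus X$.
Suppose that $k\ge s$ and that each $X+u_i$ has a $k$-partition.
Then there are pairwise disjoint bases $C_1,\dots,C_{k-s}\subset X$ such that
$$\bigl(X\setminus(C_1\cup\dots\cup C_{k-s})\bigr)+u_i$$
has an $s$-partition for every $i\in[s]$.
\end{Theorem}

Taking $s=2$ and $X=E\setminus\{x,y\}$, we obtain the complete answer to Laso\'n's problem.

\begin{Corollary}\label{answer}
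Conjecture~\ref{Lason} is true for every $k\ge3$.
In fact, the two partitions can be chosen to share $k-2$ bases.
\end{Corollary}

We then apply this to toric ideals.

\begin{Theorem}\label{toric}
Let $P,P_1,\dots,P_\ell\subset\RR^n$ be integral generalized permutohedra.
\begin{itemize}
\item[(a)] Let $d\ge2$. If $I_{P_1},\dots,I_{P_\ell}$ are generated in degree at most $d$, then so is $I_{P_1+\dots+P_\ell}$.
\item[(b)] For every integer $m\ge2$, the ideal $I_{mP}$ is generated by quadratic binomials.
\end{itemize}
\end{Theorem}

Part (a) extends the quadratic generation in \cite{Conca,HO}, and its generalization by Nicklasson \cite{Nicklasson} to sums of polymatroids with the strong exchange property.
Part (b) requires nothing of $P$.
For comparison, the general theorem of \cite{BGT} requires $m\ge\dim P$, and the results on dilations in \cite{Ercan} concern special classes of matroids.
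Conjecture~\ref{White} itself is not settled here.

\begin{Corollary}
Every Minkowski sum of base polytopes of matroids satisfying Conjecture~\ref{White} has a quadratically generated toric ideal.
\end{Corollary}

For instance, this applies to the Newton polytopes of Schubert polynomials.
They are sums of base polytopes of Schubert matroids \cite{FMS}, and Schubert matroids are transversal, hence strongly base orderable.

\subsection{Organization}

Section~\ref{examples} gives examples on the sharpness of Theorem~\ref{main}.
Section~\ref{exchange} reviews exchange graphs and multiple exchanges.
Theorem~\ref{main} is proved in Section~\ref{proofmain}, and Theorem~\ref{toric} in Section~\ref{prooftoric}.

\section{Partitions without a common basis}\label{examples}

Theorem~\ref{main} provides a common basis as soon as $k\ge s+1$.
For $s=2$ this bound is optimal by \cite[Theorem 14.1]{Ercan}.
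We include a small example that can be checked by hand.

\begin{Example}
Let $t,x_1,x_2,x_3$ be a basis of $\FF_2^4$, and put $y_i=x_i+t$ and $p=x_1+x_2+x_3$.
Let $X=\{x_1,x_2,x_3,y_1,y_2,y_3,p\}$, let $u_1=t$, and let $u_2$ be a second copy of $p$.
Then
\begin{align*}
X+u_1&=\{u_1,x_1,x_2,x_3\}\cup\{p,y_1,y_2,y_3\},\\
X+u_2&=\{u_2,x_1,y_1,x_2\}\cup\{p,y_2,x_3,y_3\}
\end{align*}
are $2$-partitions.
Suppose that $C\subset X$ is a common basis, and put $Y=X\setminus C$.
Since $Y+u_1$ and $Y+u_2$ are bases, $Y$ avoids $p$ and contains exactly one element of each pair $\{x_i,y_i\}$.
The sum of $Y$ is not $p$, so $Y$ contains an odd number of the $y_i$.
Hence the three elements of $C-p$ have sum $p$, a contradiction.
\end{Example}

For larger $s$, the bound can be lowered by at most one.

\begin{Example}
Let $s\ge3$ and $k=s-1$, and let $\{u_1,\dots,u_s\}$ be a circuit.
Let $X$ consist of $s-2$ parallel copies of each $u_j$, and consider the matroid on $X\cup\{u_1,\dots,u_s\}$.
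Then $X+u_i$ splits into $k$ bases, one missing the $j$-th parallel class for each $j\ne i$.
Any basis $C\subset X$ misses some class, say the $j$-th.
Then $(X\setminus C)+u_j$ contains $k$ parallel elements, so it has no $(k-1)$-partition.
\end{Example}

\section{Exchange graphs}\label{exchange}

We use two classical facts on matroids.
The first is the multiple exchange property.

\begin{Proposition}[\cite{Brylawski,Greene,Woodall}]\label{multiple}
Let $B$ and $B'$ be bases and let $A\subset B'$.
Then there is $L\subset B$ such that $(B\setminus L)\cup A$ and $(B'\setminus A)\cup L$ are bases.
\end{Proposition}

\begin{Lemma}\label{flat}
Let $B$ and $B'$ be disjoint bases, and let $F$ be a flat spanned by $B\cap F$.
Then there is $L\subset B\cap F$ such that
$$(B\setminus L)\cup(B'\cap F)\quad\text{and}\quad(B'\setminus F)\cup L$$
are bases.
The first of them meets $F$ in a basis of $F$.
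\end{Lemma}

\begin{proof}
Apply Proposition~\ref{multiple} with $A=B'\cap F$, so that $|L|=|A|$.
The first basis has $\rk(F)-|L\cap F|+|L|$ elements in $F$.
This number is at most $\rk(F)$, and hence $L\subset F$.
\end{proof}

Let $\Bc=(B_1,\dots,B_k)$ be a $k$-partition of a set $Z$.
We say that the elements of $B_i$ have {\em color} $i$.
The {\em exchange graph} of $\Bc$ is the directed graph on $E$ with an arc $x\to y$ whenever
$$y\in B_i\text{ for some }i,\qquad x\ne y,\qquad x\notin\cl(B_i-y).$$
Equivalently, $x\notin B_i$ and $y$ lies in the unique circuit contained in $B_i+x$.
In particular, the two ends of an arc never have the same color.

For $J\subset[k]$, put $B_J=\bigcup_{i\in J}B_i$.
A {\em $J$-path} is a directed path, possibly of length zero, whose vertices other than the first lie in $B_J$.
The second classical fact underlies the matroid partition algorithm.

\begin{Proposition}[{\cite{Edmonds}, \cite[Section 42.3]{Schrijver}}]\label{path}
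Let $u\in B_J$ and $v\in E\setminus B_J$.
Then $B_J-u+v$ has a $|J|$-partition if and only if there is a $J$-path from $v$ to $u$.
\end{Proposition}

\begin{Lemma}\label{W}
Let $u\in B_J$, and let $W$ be the set of elements of $E$ from which there is no $J$-path to $u$.
Then $W$ is a flat, and $B_i\cap W$ is a basis of $W$ for every $i\in J$.
\end{Lemma}

\begin{proof}
Let $i\in J$ and $x\in W$.
Either $x\in B_i$, or $x$ is spanned by its out-neighbors of color $i$, all of which lie in $W$.
Hence $\cl(B_i\cap W)=\cl(W)$.
As $B_i$ is independent, it follows that $B_i\cap\cl(W)=B_i\cap W$.
In particular, $u\notin\cl(W)$.
If $x\in\cl(W)$, then every out-neighbor of $x$ in $B_J$ lies in $W$, and so $x\in W$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The following proposition shows that one more element can be served at the cost of one more color.

\begin{Proposition}\label{onecolor}
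Let $\Bc$ be a $k$-partition of $Z$, let $J\subsetneq[k]$, and let $u\in B_J$ and $v\in E\setminus Z$.
Suppose that $Z-u+v$ has a $k$-partition.
Then there are a $k$-partition $\Bc'$ of $Z$ and a color $h\notin J$ satisfying the following{\rm:}
\begin{itemize}
\item[(i)] $u\in B'_J$, and every element with a $J$-path to $u$ for $\Bc$ has one for $\Bc'${\rm;}
\item[(ii)] there is a $(J\cup\{h\})$-path from $v$ to $u$ for $\Bc'$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $W$ be the flat of Lemma~\ref{W} for $\Bc$.
If $v\notin W$, we take $\Bc'=\Bc$ and any $h\notin J$.
Assume that $v\in W$.

Call a $k$-partition $\Bc'$ of $Z$ {\em admissible} if $B'_i\setminus W=B_i\setminus W$ for all $i\in J$.
In this case $B_i'\cap W$ has $\rk(W)$ elements, so it is a basis of $W$.
Hence $\cl(B'_i-y)=\cl(B_i-y)$ for all $i\in J$ and $y\in B_i\setminus W$.
A $J$-path to $u$ for $\Bc$ avoids $W$, so it is also a $J$-path for $\Bc'$.
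Thus every admissible partition satisfies (i), and in it every element outside $W$ has a $J$-path to $u$.
It is therefore enough to find an admissible partition with a $(J\cup\{h\})$-path from $v$ to an element outside $W$.

\medskip
\noindent{\em The choice of a path.}
By Proposition~\ref{path}, the exchange graph of every admissible partition contains a path from $v$ to $u\notin W$.
Among all admissible partitions, and all paths
$$v=y_0\to y_1\to\dots\to y_m\qquad\text{with }y_m\notin W,$$
consider those for which $m$ is smallest.
Let $c_l$ be the color of $y_l$, and put $h=c_m$.
Since $y_{m-1}\in W$ and the bases with colors in $J$ span $W$ by their elements in $W$, we have $h\notin J$.
Call an index $l\in[m]$ {\em bad} if $c_l\notin J\cup\{h\}$.
Let $i$ be the largest bad index, with $i=0$ if there is none.
Choose the partition and the path so that $i$ is smallest, and denote this partition again by $\Bc$.
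We show that $i=0$.

Suppose that $i\ge1$.
Then $i\le m-1$.
Put $q=c_i$.
Let $D_l$ be the set of vertices at distance at most $l$ from $v$.
By the minimality of $m$, we have $D_{m-1}\subset W$, and $y_l$ is at distance exactly $l$ from $v$.
The definition of the arcs gives
\begin{equation}\label{layers}
D_l\subset\cl(B_c\cap D_{l+1})\qquad\text{for every color $c$ and every $l\ge 0$.}
\end{equation}
We choose a color $p$ and a flat $F$ as follows.
\begin{itemize}
\item If $i\le m-2$, let $p=c_{i+2}$ and $F=\cl(B_p\cap D_{i+1})$.
\item If $i=m-1$, let $p$ be any color in $J$ and let $F=W$.
\end{itemize}
In both cases $p\in J\cup\{h\}$, so $p\ne q$.
Moreover, $c_{i+1}\ne p$, the flat $F$ is spanned by $B_p\cap F$, and
$$D_i\subset F\subset W.$$

\medskip
\noindent{\em The exchange.}
By Lemma~\ref{flat}, there is $L\subset B_p\cap F$ such that
$$B'_p=(B_p\setminus L)\cup(B_q\cap F)\quad\text{and}\quad B'_q=(B_q\setminus F)\cup L$$
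are bases.
Put $B'_c=B_c$ for $c\notin\{p,q\}$.
Only elements of $W$ have changed color, so $\Bc'$ is admissible.
We claim that
\begin{equation}\label{swap}
B_q\cap D_i\subset B'_p\quad\text{and}\quad B_p\cap D_{i-1}\subset B'_q .
\end{equation}
The first inclusion holds because $D_i\subset F$.
For the second, let $x\in B_p\cap D_{i-1}$.
By (\ref{layers}), $x$ is spanned by the set $B_q\cap D_i$, which lies in $B'_p$ and does not contain $x$.
As $B'_p$ is independent, we have $x\notin B'_p$, and so $x\in B'_q$.

\medskip
\noindent{\em The path survives.}
We check that each $y_{l-1}\to y_l$ is an arc for $\Bc'$.
This is clear if $c_l\notin\{p,q\}$.
There are three other cases.
\begin{itemize}
\item Suppose that $c_l=q$.
Then $l$ is bad, so $l\le i$.
The circuit in $B_q+y_{l-1}$ contains $y_l$ and lies in $(B_q\cap D_i)+y_{l-1}$.
By (\ref{swap}), it lies in $B'_p+y_{l-1}$.
Thus the arc persists, and $y_l$ now has color $p$.

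\item Suppose that $c_l=p$ and $l\le i$.
Then $l\le i-1$, because $c_i=q$.
The circuit in $B_p+y_{l-1}$ contains $y_l$ and lies in $(B_p\cap D_{i-1})+y_{l-1}$.
By (\ref{swap}), it lies in $B'_q+y_{l-1}$.
Thus the arc persists, and $y_l$ now has color $q$.

\item Suppose that $c_l=p$ and $l>i$.
Then $l\ge i+2$, because $c_{i+1}\ne p$.
In particular $i\le m-2$, and $B_p\cap F=B_p\cap D_{i+1}$ by the independence of $B_p$.
Hence $y_l\notin F$, and $y_l$ keeps its color.
The bases $B_p$ and $B_p'$ agree outside $F$, and both contain a basis of $F$.
Therefore $\cl(B'_p-y_l)=\cl(B_p-y_l)$, and the arc persists.
\end{itemize}
So $y_0\to\dots\to y_m$ is a path for $\Bc'$.
The colors of $y_{i+1},\dots,y_m$ are unchanged, and $y_i$ now has the color $p\in J\cup\{h\}$.
The largest bad index has decreased, which is a contradiction.
Hence $i=0$, and the chosen path is a $(J\cup\{h\})$-path.
\end{proof}

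\begin{proof}[Proof of Theorem~\ref{main}]
Put $Z=X+u_1$ and $u=u_1$.
Take a $k$-partition of $Z$ with $u\in B_1$, and start with $J=\{1\}$.
Apply Proposition~\ref{onecolor} to $v=u_2,\dots,u_s$ in turn, each time replacing $J$ by $J\cup\{h\}$.
This is possible because $|J|\le s-1<k$ before each step.

We arrive at a $k$-partition $\Bc$ of $Z$ and a set $J$ with $|J|=s$, such that $u_1\in B_J$ and each $u_i$ has a $J$-path to $u_1$.
By Proposition~\ref{path}, the set $B_J-u_1+u_i$ has an $s$-partition for every $i$.
The bases $B_c$ with $c\notin J$ are the required $C_1,\dots,C_{k-s}$.
\end{proof}

\section{Proof of Theorem \ref{toric}}\label{prooftoric}

Let $P=P_f$ and $P'=P_{f'}$ be integral generalized permutohedra.
A set $A$ is {\em tight} at $x\in P$ if $x(A)=f(A)$.
We need the following standard facts; see \cite{Fujishige} and \cite[Chapters 44 and 46]{Schrijver}.
\begin{itemize}
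\item[(F1)] We have $P+P'=P_{f+f'}$ and $(P+P')\cap\ZZ^n=(P\cap\ZZ^n)+(P'\cap\ZZ^n)$.
In particular, $P$ is IDP.
\item[(F2)] For $z\in\ZZ^n$, the polytope $z-P$ is an integral generalized permutohedron.
A set is tight at $z-x\in z-P$ if and only if its complement is tight at $x\in P$.
\item[(F3)] The sets tight at a point are closed under union and intersection.
Their indicator vectors are spanned by those of any maximal chain of such sets.
\item[(F4)] The face of $P$ on which all members of a chain $\emptyset=A_0\subsetneq\dots\subsetneq A_t=[n]$ are tight is a product of integral generalized permutohedra, one on each $A_j\setminus A_{j-1}$.
\item[(F5)] The intersection of $P$, $P'$ and a box with integer bounds is a lattice polytope or is empty (Edmonds' polymatroid intersection theorem).
\item[(F6)] Suppose that $P\subset\RR_{\ge0}^n$, and let $E_1,\dots,E_n$ be sufficiently large disjoint finite sets.
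The sets $B\subset E_1\cup\dots\cup E_n$ with $(|B\cap E_1|,\dots,|B\cap E_n|)\in P$ are the bases of a matroid.
This is Helgason's construction \cite{Helgason}.
\end{itemize}

Let $\eb_1,\dots,\eb_n$ be the unit vectors.
We say that two lattice points $x,x'$ of $P$ are {\em neighbors in $P$} if there is a chain $\emptyset=A_0\subsetneq\dots\subsetneq A_t=[n]$ of sets tight at both points, such that the restriction of $x'-x$ to each $A_j\setminus A_{j-1}$ is zero or of the form $\eb_a-\eb_b$.
By (F2), $x$ and $x'$ are neighbors in $z-P$ if and only if $z-x$ and $z-x'$ are neighbors in $P$.

The next lemma is a form of the usual description of edges in polymatroid intersection.
It supplies the cycles of a bipartite graph.

\begin{Lemma}\label{cycles}
Any two lattice points of $P\cap P'$ are joined by a sequence of lattice points of $P\cap P'$ in which consecutive terms are neighbors both in $P$ and in $P'$.
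\end{Lemma}

\begin{proof}
Let $x\ne y$ be the two points.
Let $Q$ be the intersection of $P\cap P'$ with the smallest box containing $x$ and $y$.
Then $x$ is a vertex of $Q$, and $Q$ has an edge at $x$.
Take a point $w$ in the relative interior of this edge.
Choose maximal chains of sets tight at $w$ for $P$ and for $P'$.
Their members are tight along the whole edge.
Let $(S_j)$ and $(T_j)$ be the partitions of $[n]$ into the successive differences of these chains.
Let $U$ be the set of coordinates in which $w$ does not attain a bound of the box.

By (F3), the direction space of the edge consists of the vectors $c$ supported on $U$ with $c(S_j)=c(T_j)=0$ for all $j$.
Form a bipartite multigraph whose vertices are the $S_j$ and the $T_j$, and in which each $a\in U$ joins the two parts containing $a$.
The direction space is the kernel of its incidence matrix.
As this space has dimension one, it is spanned by a vector $c$ whose nonzero entries are alternately $1$ and $-1$ along a cycle.
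The restriction of $c$ to each $S_j$ and to each $T_j$ is zero or of the form $\eb_a-\eb_b$.

Choose the sign of $c$ so that it points from $x$ along the edge.
By (F5), the point $x+c$ lies on the edge.
It is a neighbor of $x$ in both polytopes, and it is closer to $y$ in the $\ell_1$-norm.
The lemma follows by induction on this distance.
\end{proof}

We now use Theorem~\ref{main} to concentrate the change in each factor of a face.
Then we collect the changes from all factors in the same two points, following the idea of \cite{HO}.

\begin{Lemma}\label{collect}
Let $k\ge2$, and let $x,x'$ be neighbors in $kP$.
Then there are $p_3,\dots,p_k\in P\cap\ZZ^n$ such that both $x-(p_3+\dots+p_k)$ and $x'-(p_3+\dots+p_k)$ belong to $2P$.
\end{Lemma}

\begin{proof}
If $x'=x$, this follows from (F1).
Suppose next that $x'-x=\eb_a-\eb_b$ with $a\ne b$.
After a translation, we may assume that $P\subset\RR^n_{\ge0}$.
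Consider the matroid in (F6).
Since $P$ is IDP, a set $Z$ has a $k$-partition if and only if $(|Z\cap E_j|)_j\in kP$.
Choose a set $X$ with $(|X\cap E_j|)_j=x-\eb_b$, which is possible because $x_b=x'_b+1\ge1$.
Choose $u_1\in E_b\setminus X$ and $u_2\in E_a\setminus X$.
Both $X+u_1$ and $X+u_2$ have $k$-partitions.
Theorem~\ref{main} gives bases $C_1,\dots,C_{k-2}$, and the vectors $(|C_i\cap E_j|)_j$ are the required points.

In general, by (F4), $x$ and $x'$ lie in $k(F_1\times\dots\times F_t)$ for a face $F_1\times\dots\times F_t$ of $P$, where each factor falls under one of the two cases above.
We obtain points $p_3^{(j)},\dots,p_k^{(j)}$ of $F_j$ for each $j$.
Put $p_i=(p_i^{(1)},\dots,p_i^{(t)})$.
After subtracting $p_3+\dots+p_k$, both $x$ and $x'$ lie in $2F_1\times\dots\times 2F_t\subset 2P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
(a) By (F1) and induction, we may assume that $\ell=2$.
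Let $k\ge2$ and $z\in k(P_1+P_2)\cap\ZZ^n$.
By (F1), every decomposition of $z$ can be written as
$$z=(a_1+b_1)+\dots+(a_k+b_k),\qquad a_i\in P_1\cap\ZZ^n,\quad b_i\in P_2\cap\ZZ^n .$$
We call $x=a_1+\dots+a_k$ the {\em type} of this expression.
The types are exactly the lattice points of $kP_1\cap(z-kP_2)$.

A move of degree at most $d$ on the $a_i$, with the $b_i$ left in place, induces a move of degree at most $d$ on the sums.
The same holds for moves on the $b_i$.
Interchanging two of the $a_i$, or two of the $b_i$, induces a move of degree two.
By the hypothesis on $P_1$ and $P_2$, all expressions of the same type are therefore connected by moves of degree at most $d$.

By Lemma~\ref{cycles}, it remains to connect two types $x,x'$ that are neighbors both in $kP_1$ and in $z-kP_2$.
By Lemma~\ref{collect} and (F1), $x$ and $x'$ have decompositions in $P_1$ with common terms $a_3,\dots,a_k$.
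Likewise, $z-x$ and $z-x'$ have decompositions in $P_2$ with common terms $b_3,\dots,b_k$.
The resulting expressions of types $x$ and $x'$ share the terms $a_3+b_3,\dots,a_k+b_k$.
Hence they differ by a move of degree two.

(b) Put $Q=mP$.
We show by induction on $k$ that any two decompositions of a point $z\in kQ$ into lattice points of $Q$ are connected by moves of degree two.
This is clear for $k\le2$, so let $k\ge3$.
By the induction hypothesis, any two decompositions with a common term are connected.

The points occurring as terms are the lattice points of $Q\cap(z-(k-1)Q)$.
By Lemma~\ref{cycles}, it suffices to treat two such points $y,y'$ for which $z-y$ and $z-y'$ are neighbors in $(k-1)mP$.
Lemma~\ref{collect} gives decompositions of $z-y$ and $z-y'$ into lattice points of $P$ that share $(k-1)m-2$ terms.
Since $k\ge3$ and $m\ge2$, this number is at least $m$.
Let $w\in Q\cap\ZZ^n$ be the sum of $m$ of the shared terms.
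Then $z-y-w$ and $z-y'-w$ belong to $(k-2)Q$.
Hence $z$ has a decomposition containing $y$ and $w$, and one containing $y'$ and $w$.
These two have the common term $w$, so they are connected.
\end{proof}

\end{document}
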